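\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\bu}{{\bm u}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bo}{{\bm 0}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Res}{\operatorname{Res}}

\title[Partitions generated by infinite products: a short proof]{A short proof of the asymptotic expansion for partitions generated by infinite products}
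\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges, Brindle, Bringmann, and Franke found an asymptotic expansion for the coefficients of $\prod_{m\ge1}(1-q^m)^{-f(m)}$ when the Dirichlet series of $f$ has several real poles. We give a short, self-contained proof. It needs no Tauberian theorem, no Diophantine approximation, and no expansion of the exact saddle point. The same argument weakens the arithmetic hypothesis to coprimality of the parts and improves the error term, whose arithmetic part becomes optimal. We also obtain a closed formula for all constants in the exponential.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The Circle Method}

Let $f:\N\to\N_0$ have support $\Lambda$, and let $p_f(n)$ count the partitions of $n$ in which a part of size $m$ comes in $f(m)$ colors. With $q=e^{-z}$ and $\re(z)>0$, put
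\[
 G_f(z):=\sum_{n\ge0}p_f(n)q^n=\prod_{m\ge1}\frac1{(1-q^m)^{f(m)}},\qquad L_f(s):=\sum_{m\ge1}\frac{f(m)}{m^s}.
\]
For every $\varrho>0$, Cauchy's formula reads
\begin{equation}\label{eq:Cauchy}
 p_f(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{n(\varrho+it)}G_f(\varrho+it)\,dt.
\end{equation}
Turning \eqref{eq:Cauchy} into an asymptotic expansion takes three steps. One describes $G_f$ near $z=0$ through the poles of $L_f$, one shows that the \emph{minor arcs} away from $t=0$ are negligible, and one evaluates the \emph{major arc} around $t=0$ in terms of $n$. The first step is a routine Mellin inversion. This paper simplifies the other two.

\subsection{One positive pole}

Meinardus \cite{Mei} treated the case that $L_f$ has one positive pole, under an analytic hypothesis that controls the minor arcs. For indicator functions $f$, Debruyne and Tenenbaum \cite{DT} replaced this hypothesis by arithmetic conditions on $\Lambda$. Their minor arc bound uses a Tauberian theorem to find many parts in dyadic intervals, and Dirichlet's approximation theorem to select an interval suited to $t$.

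\subsection{Several positive poles}

Several poles occur, for instance, when counting representations of $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. Granovsky and Stark \cite{GS} found the main term for several poles under a hypothesis of Meinardus type. The full expansion under arithmetic hypotheses is Theorem~1.4 of Bridges, Brindle, Bringmann, and Franke \cite{BBBF}. These authors adapt the arc estimates of \cite{DT}. They then expand the exact saddle point by Rouch\'e's Theorem and a uniform inversion of power series, and insert the result into $\log G_f$ and its derivatives by means of a calculus of asymptotic expansions.

Recently, Onggarbay and Yeliussizov \cite{OY} obtained main terms in a wider setting, with real weights, poles of higher order, and complex poles. They also follow \cite{DT}, using Delange's Tauberian theorem, and they keep a weighted form of the arithmetic hypothesis of \cite{BBBF}.

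\subsection{Statement of results}

Write $s=\sigma+it$ and $L_f^*(s):=\Gamma(s)\zeta(s+1)L_f(s)$. Given $L\in\N$ and $R>0$, we work with the following conditions.
\begin{enumerate}[leftmargin=*,label=\textnormal{(P\arabic*)}]
 \item\label{P1} Every prime $p$ satisfies $\sum_{p\nmid m}f(m)\ge L$.
 \item\label{P2} The series $L_f$ converges somewhere and continues meromorphically to $\sigma\ge-R$, with no pole on $\sigma=-R$. In this half-plane the poles of $L_f^*$ are real. They are simple, except that a pole at $0$ may be double, and the largest one, $\alpha$, is positive.
 \item\label{P3} There is $a<\frac\pi2$ such that $L_f(s)\ll e^{a|t|}$ as $|t|\to\infty$, uniformly in each strip $-R\le\sigma\le\sigma_0$.
\end{enumerate}
Conditions \ref{P2} and \ref{P3} are those of \cite{BBBF}.\footnote{We state \ref{P3} in the form in which it is applied in the proof of \cite[Lemma 3.2]{BBBF}.} The symbols in the following theorems are defined in \eqref{eq:sets}--\eqref{eq:gamma}.

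\begin{thm}\label{T:main}
Suppose that \ref{P1}--\ref{P3} hold. Then there are $M,N\in\N$ such that, as $n\to\infty$,
\begin{equation}\label{eq:main}
 p_f(n)=\frac{C}{n^b}\exp\Bigg(\sum_{j=1}^MA_jn^{\alpha_j}\Bigg)\Bigg(1+\sum_{j=2}^N\frac{B_j}{n^{\beta_j}}+O\left(n^{-\frac{\min\{L,R\}}{\alpha+1}}\right)\Bigg).
\end{equation}
The exponents $\frac{\alpha}{\alpha+1}=\alpha_1>\dots>\alpha_M\ge0$ lie in $\CL$, and $0<\beta_2<\dots<\beta_N$ lie in $\CM+\CN$. The constants $A_1$, $C$, and $b$ are those of \eqref{eq:constants}, and all $A_j$ and $B_j$ are explicitly computable. If $L_f$ has no positive pole besides $\alpha$, then $M=1$.
\end{thm}

\begin{rems}\
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
 \item Theorem \ref{T:main} contains \cite[Theorem 1.4]{BBBF}. That result assumes $|\Lambda\setminus p\N|\ge L>\frac\alpha2$ for all primes $p$, which implies \ref{P1}, and its error term has $L-\frac\alpha2$ in place of $L$. For $L=1$, condition \ref{P1} only says that $\gcd(\Lambda)=1$, which is clearly necessary.
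 \item On the minor arcs we keep three ingredients of \cite[Lemma 3.1]{DT}: a product formula for $|G_f|$, a cut at distance about $\sqrt\varrho$ from certain rationals, and the use of parts not divisible by a given prime. The Tauberian and Diophantine arguments are replaced by the two one-line inequalities \eqref{eq:two}, which carry the Gaussian decay on the major arc over to the minor arcs. The second of them is familiar from characteristic functions of infinitely divisible laws.
 \item On the major arc we regard the contributions of the lower poles as independent small variables. The phase is then a single holomorphic function that does not depend on $n$, and the classical Laplace method (see \cite[Chapter 4]{dB}) reduces the problem to Taylor's theorem.
\end{enumerate}
\end{rems}

Two complements follow quickly; neither is needed for Theorem \ref{T:main}. Question (5) in \cite[Section~6]{BBBF} asks for explicit expressions for the $A_j$. The case of two positive poles is \cite[Theorem 4.4]{BBBF}, and Bringmann, Franke, and Heim \cite{BFH} treated a family with three poles by Lagrange inversion. In our variables, Lagrange inversion gives the answer in general.

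\begin{thm}\label{T:closed}
The sum in the exponential in \eqref{eq:main} equals
\[
 \frac1{\alpha+1}\sum_{\bk:\ \gamma_\bk\ge0}(-1)^{|\bk|-1}\frac{\Gamma(\gamma_\bk+|\bk|-1)}{\Gamma(\gamma_\bk+1)}\,c_\alpha^{1-|\bk|-\gamma_\bk}\Bigg(\prod_{\mu\in\CP'}\frac{c_\mu^{k_\mu}}{k_\mu!}\Bigg)n^{\gamma_\bk}.
\]
\end{thm}

Moreover, the dependence on $L$ in Theorem \ref{T:main} is best possible.

\begin{thm}\label{T:sharp}
Suppose that \ref{P1}--\ref{P3} hold, with equality in \ref{P1} for some prime. Then no choice of $N$, $B_j$, and $\beta_j>0$ makes the error term in \eqref{eq:main} $o(n^{-\frac L{\alpha+1}})$.
\end{thm}

Section \ref{sec:pre} lists the textbook facts that we use. Section \ref{sec:arcs} estimates the arcs, and Section \ref{sec:main} deduces Theorem \ref{T:main}. Theorems \ref{T:closed} and \ref{T:sharp} are proved in Section \ref{sec:rest}, and Section \ref{sec:open} poses two questions.

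\section*{Notation}

Implied constants may depend on $f$, $L$, $R$, and on parameters fixed in terms of these. Complex powers are principal. Let $\CP_R$ be the finite set consisting of $0$ and the poles of $L_f^*$ in $(-R,\alpha]$. Put
\begin{equation}\label{eq:sets}
 \CS:=\sum_{\mu\in\CP_R}\frac{\alpha-\mu}{\alpha+1}\N_0,\qquad \CL:=\frac{\alpha}{\alpha+1}-\CS,\qquad \CM:=\CS\cap\left[0,\frac{R+\alpha}{\alpha+1}\right),
\end{equation}
and let $\CN$ consist of all finite sums, including $0$, of elements of $(-\CL)\cap(0,\frac R{\alpha+1})$. These are the sets $\CL$, $\CM$, and $\CN$ of \cite{BBBF}, because $\frac1{\alpha+1}\CP_R-\CS=\frac\alpha{\alpha+1}-\CS$ and $\frac\alpha{\alpha+1}\N_0+\CS=\CS$.

For $\mu\in\CP_R\setminus\{0\}$ let $c_\mu:=\mu\Res_{s=\mu}L_f^*(s)$. In particular, $c_\alpha=\Gamma(\alpha+1)\zeta(\alpha+1)\Res_{s=\alpha}L_f(s)$. Since $\Gamma(s)\zeta(s+1)$ has a double pole at $0$, \ref{P2} shows that $L_f$ is holomorphic there. Define
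\begin{equation}\label{eq:constants}
 A_1:=\left(1+\frac1\alpha\right)c_\alpha^{\frac1{\alpha+1}},\qquad C:=\frac{e^{L_f'(0)}c_\alpha^{\frac{1/2-L_f(0)}{\alpha+1}}}{\sqrt{2\pi(\alpha+1)}},\qquad b:=\frac{1-L_f(0)+\frac\alpha2}{\alpha+1}.
\end{equation}
Vectors $\bu=(u_\mu)$ of complex numbers and $\bk=(k_\mu)$ of nonnegative integers are indexed by the possibly empty set $\CP':=\CP_R\setminus\{0,\alpha\}$. We write $\|\cdot\|$ for the maximum norm, and
\begin{equation}\label{eq:gamma}
 \bu^\bk:=\prod_{\mu\in\CP'}u_\mu^{k_\mu},\qquad|\bk|:=\sum_{\mu\in\CP'}k_\mu,\qquad\gamma_\bk:=\frac\alpha{\alpha+1}-\sum_{\mu\in\CP'}k_\mu\frac{\alpha-\mu}{\alpha+1}\in\CL.
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Tools from complex analysis}

Besides the holomorphic Implicit Function Theorem, we use Taylor's theorem in the following uniform shape.

\begin{lem}\label{L:Taylor}
Let $E$ be holomorphic, with $|E|\le B$, on the closed polydisc $\|\bz\|\le2\delta$ in $\C^d$, and let $J\in\N$. For $\|\bz\|\le\delta$, the terms of total degree at least $J$ in its Taylor series sum to $O_{d,J,\delta}(B\|\bz\|^J)$.
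\end{lem}

\begin{proof}
There are at most $(r+1)^d$ terms of degree $r$. By Cauchy's inequalities, each has modulus at most $B(\frac{\|\bz\|}{2\delta})^r\le B(\frac{\|\bz\|}{\delta})^J2^{-r}$ if $r\ge J$. Now sum over $r$.
\end{proof}

Lagrange's formula is needed only for Theorem \ref{T:closed}.

\begin{prop}[{\cite[\S7.32]{WW}}]\label{P:Lagrange}
Let $g$ and $\psi$ be holomorphic at $1$. For small $\tau$, the solution $Y$ near $1$ of $Y=1+\tau\psi(Y)$ satisfies
\[
 g(Y)=g(1)+\sum_{r\ge1}\frac{\tau^r}{r!}\left(g'\psi^r\right)^{(r-1)}(1).
\]
\end{prop}

\subsection{Special functions}

We need the following classical facts about $\Gamma$ and $\zeta$.

\begin{prop}[see \cite{Ten,WW}]\label{P:special}\
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
 \item For $\sigma_0>0$ and $\re(z)>0$, we have $e^{-z}=\frac1{2\pi i}\int_{\sigma_0-i\infty}^{\sigma_0+i\infty}\Gamma(s)z^{-s}ds$.
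 \item In a vertical strip of finite width, we have $\Gamma(s)\zeta(s+1)\ll|t|^{O(1)}e^{-\frac\pi2|t|}$ for $|t|\ge1$.
 \item As $s\to0$, we have $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$.
\end{enumerate}
\end{prop}

\section{Minor and major arcs}\label{sec:arcs}

From now on, we assume \ref{P1}--\ref{P3}.

\subsection{The generating function near zero}

The first lemma is the usual Mellin argument, as in \cite{Mei} and \cite[Lemma 3.2]{BBBF}. We do not need its analogue for derivatives. Let
\[
 \Psi(z):=\sum_{\mu\in\CP_R\setminus\{0\}}\frac{c_\mu}{\mu}z^{-\mu},
\]
and fix any $\delta$ with
\begin{equation}\label{eq:delta}
 0<\delta<\min\left\{\frac\pi2-a,\frac1{\alpha+2}\right\}.
\end{equation}

\begin{lem}\label{L:Mellin}
The numbers $c_\mu$, $L_f(0)$, and $L_f'(0)$ are real, and $c_\alpha>0$. As $z\to0$ with $|\Arg(z)|\le\delta$,
\[
 G_f(z)=e^{L_f'(0)}z^{-L_f(0)}e^{\Psi(z)}\left(1+O\left(|z|^R\right)\right).
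\]
\end{lem}

\begin{proof}
Choose $\sigma_0>\alpha$ such that the series $L_f(\sigma_0)$ converges. Proposition \ref{P:special} (1) gives
\[
 \log G_f(z)=\sum_{m,k\ge1}\frac{f(m)}ke^{-mkz}=\frac1{2\pi i}\int_{\sigma_0-i\infty}^{\sigma_0+i\infty}L_f^*(s)z^{-s}ds.
\]
By Proposition \ref{P:special} (2), \ref{P3}, and \eqref{eq:delta}, there is $\varepsilon>0$ such that the integrand is $O(|z|^{-\sigma}e^{-\varepsilon|t|})$ for $-R\le\sigma\le\sigma_0$ and large $|t|$. So we may move the path to $\sigma=-R$. If $L_f^*$ has a pole at $-R$, necessarily simple, we pass to its left along a small fixed semicircle. The new integral and the possible residue at $-R$ are $O(|z|^R)$. The residues at $\CP_R\setminus\{0\}$ add up to $\Psi(z)$, and by Proposition \ref{P:special} (3) the residue at $0$ is $L_f'(0)-L_f(0)\Log(z)$. Exponentiating gives the formula.

The constants are real because $L_f(\overline s)=\overline{L_f(s)}$. Finally, $c_\alpha\ne0$ and $0\le\log G_f(z)\sim\frac{c_\alpha}\alpha z^{-\alpha}$ as $z\to0^+$, so $c_\alpha>0$.
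\end{proof}

\subsection{The minor arcs}

Since $|1-e^{-\varrho-it}|^2=4e^{-\varrho}(\sinh^2(\frac\varrho2)+\sin^2(\frac t2))$, we have
\[
 \varphi_\varrho(t):=\frac{|G_f(\varrho+it)|}{G_f(\varrho)}=\prod_{m\ge1}\varphi_{\varrho,m}(t)^{f(m)},\qquad\text{where}\quad\varphi_{\varrho,m}(t):=\left(1+\frac{\sin^2(\frac{mt}2)}{\sinh^2(\frac{m\varrho}2)}\right)^{-\frac12}.
\]
Each factor lies in $(0,1]$ and is $2\pi$-periodic in $t$. For $\varrho'\ge\varrho$ and $Q\in\N$, we have
\begin{equation}\label{eq:two}
 \varphi_{\varrho,m}(t)\le\varphi_{\varrho',m}(t),\qquad\varphi_{\varrho,m}(t)\le\varphi_{\varrho,m}(Qt)^{1/Q^2}.
\end{equation}
The first inequality holds because $\sinh$ is increasing. The second follows from $|\sin(Qy)|\le Q|\sin(y)|$ and Bernoulli's inequality $1+Q^2X\le(1+X)^{Q^2}$ for $X\ge0$. Both pass to the product $\varphi_\varrho$.

\begin{lem}\label{L:minor}
As $\varrho\to0^+$, we have
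\[
 \int_{\delta\varrho\le|t|\le\pi}\varphi_\varrho(t)\,dt\ll\varrho^{L+1+\frac\alpha2}.
\]
\end{lem}

\begin{proof}
We start with a bound on the major arc. We have $\Psi''(z)\sim(\alpha+1)c_\alpha z^{-\alpha-2}$ as $z\to0$, and $(\alpha+2)\delta<1$. Hence $\re(\Psi''(\varrho+it))\gg\varrho^{-\alpha-2}$ for $|t|\le\delta\varrho$ and small $\varrho$. As $\Psi'(\varrho)$ is real, Taylor's theorem for $t\mapsto\re(\Psi(\varrho+it))$ and Lemma \ref{L:Mellin} give a constant $\kappa>0$ such that, for all small $\varrho$,
\begin{equation}\label{eq:Gauss}
 \varphi_\varrho(t)\ll\exp\left(-\kappa t^2\varrho^{-\alpha-2}\right)\qquad(|t|\le\delta\varrho).
\end{equation}

The set $\Lambda$ is infinite, since $L_f$ has a pole. Fix $K\ge2L+2+\alpha$ of its elements and a common multiple $Q\ge2$ of them. For $\delta\varrho\le|t|\le\pi$, write
\[
 Qt=2\pi h+\theta,\qquad h\in\Z,\quad-\pi<\theta\le\pi.
\]
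Then $|h|\le\frac{Q+1}2<Q$. We distinguish three ranges of $\theta$.

\smallskip
\noindent(i) Let $|\theta|\ge\sqrt\varrho$. Each of the $K$ chosen parts $m$ divides $Q$, so $|\sin(\frac{mt}2)|\ge\frac mQ|\sin(\frac\theta2)|\gg\sqrt\varrho$. Thus $\varphi_{\varrho,m}(t)\ll\sqrt\varrho$ for these $m$, and $\varphi_\varrho(t)\ll\varrho^{\frac K2}\le\varrho^{L+1+\frac\alpha2}$.

\smallskip
\noindent(ii) Let $\delta\varrho\le|\theta|<\sqrt\varrho$. Then $\varrho':=\frac{|\theta|}\delta$ is small and at least $\varrho$. By \eqref{eq:two}, and by \eqref{eq:Gauss} for $\varrho'$,
\[
 \varphi_\varrho(t)^{Q^2}\le\varphi_\varrho(\theta)\le\varphi_{\varrho'}(\theta)\ll\exp\left(-\kappa\delta^{\alpha+2}|\theta|^{-\alpha}\right)\le\exp\left(-\kappa\delta^{\alpha+2}\varrho^{-\frac\alpha2}\right).
\]
This decays faster than any power of $\varrho$.

\smallskip
\noindent(iii) Let $|\theta|<\delta\varrho$. Then $h\ne0$, because $|t|\ge\delta\varrho$. So some prime $p$ divides the reduced denominator of $\frac hQ$. By \ref{P1} there is a finite set $T\subset\N\setminus p\N$, depending only on $h$, with $\sum_{m\in T}f(m)\ge L$. For $m\in T$ we have $\frac{mh}Q\notin\Z$ and $\frac{mt}2=\frac{\pi mh}Q+O(\varrho)$. Hence $|\sin(\frac{mt}2)|\gg1$ and $\varphi_{\varrho,m}(t)\ll\varrho$. On the other hand, $\varphi_{\varrho,m}(\theta)\ge(1+\delta^2)^{-\frac12}$. So for $m\in T$ the second inequality in \eqref{eq:two} holds with an extra factor $O(\varrho)$ on the right. Taking the product over all $m\in\N$ and using \eqref{eq:Gauss}, we get
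\[
 \varphi_\varrho(t)\ll\varrho^L\varphi_\varrho(\theta)^{1/Q^2}\ll\varrho^L\exp\left(-\kappa Q^{-2}\theta^2\varrho^{-\alpha-2}\right).
\]
The integral of this over $\theta\in\R$ is $O(\varrho^{L+1+\frac\alpha2})$, and there are fewer than $2Q$ values of $h$.
\end{proof}

\subsection{The saddle point}

Consider the function
\[
 F(w,\bu):=w+\frac{w^{-\alpha}}\alpha+\sum_{\mu\in\CP'}u_\mu\frac{w^{-\mu}}\mu,
\]
which does not involve $n$. At $(1,\bo)$ we have $\partial_wF=0$ and $\partial_w^2F=\alpha+1$. By the Implicit Function Theorem, the equation $\partial_wF=0$ has a unique solution $w=W(\bu)$ near $1$ for $\bu$ near $\bo$. The function $W$ is holomorphic with $W(\bo)=1$, and by uniqueness it is real for real $\bu$. Put $V(\bu):=F(W(\bu),\bu)$. Since $W(\bu)$ is a critical point, we can write
\begin{equation}\label{eq:H}
 F\big(W(\bu)(1+iv),\bu\big)=V(\bu)-v^2H(v,\bu),
\end{equation}
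where $H$ is holomorphic near the origin and $H(0,\bo)=\frac{\alpha+1}2$.

The variable $n$ enters through
\begin{equation}\label{eq:scale}
 x:=\left(\frac{c_\alpha}n\right)^{\frac1{\alpha+1}},\qquad\lambda:=nx=c_\alpha x^{-\alpha},\qquad\bu_n:=\left(\frac{c_\mu}{c_\alpha}x^{\alpha-\mu}\right)_{\mu\in\CP'}.
\end{equation}
These are chosen so that
\begin{equation}\label{eq:phase}
 nxw+\Psi(xw)=\lambda F(w,\bu_n).
\end{equation}
The vector $\bu_n$ is real and tends to $\bo$. For large $n$ we may therefore take $\varrho:=xW(\bu_n)$ in \eqref{eq:Cauchy}, and then $\varrho\sim x$.

\subsection{The major arc}

For $y\in\R$, consider the Taylor expansion in $(v,\bu)$
\begin{equation}\label{eq:E}
 E(v,\bu;y):=W(\bu)^{1-L_f(0)}(1+iv)^{-L_f(0)}e^{-y^2H(v,\bu)}=\sum_{\ell,\bk}E_{\ell,\bk}(y)v^\ell\bu^\bk.
\end{equation}
Each $E_{\ell,\bk}(y)$ is a polynomial in $y^2$ times $E_{0,\bo}(y)=e^{-\frac{\alpha+1}2y^2}$. So the numbers
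\[
 d_{\ell,\bk}:=\sqrt{\frac{\alpha+1}{2\pi}}\int_{-\infty}^\infty E_{2\ell,\bk}(y)y^{2\ell}dy
\]
are finite linear combinations of Gaussian moments, and $d_{0,\bo}=1$.

We now choose $\delta$ in \eqref{eq:delta} so small that, on the closed polydisc $\|(v,\bu)\|\le2\delta$, the functions $W$ and $H$ are holomorphic with $\re(W)>0$ and $\re(H)\ge\frac12$. On this polydisc $E$ is holomorphic and, uniformly for $y\in\R$,
\begin{equation}\label{eq:Ebound}
 E(v,\bu;y)\ll e^{-\frac{y^2}2}.
\end{equation}
By \eqref{eq:scale} we can also fix $J\in\N$ with $\lambda^{-\frac J2}+\|\bu_n\|^J\ll x^R$.

\begin{lem}\label{L:major}
As $n\to\infty$, we have
\[
 \frac1{2\pi}\int_{|t|\le\delta\varrho}e^{n(\varrho+it)}G_f(\varrho+it)\,dt=\frac C{n^b}e^{\lambda V(\bu_n)}\Bigg(\sum_{2\ell+|\bk|<J}d_{\ell,\bk}\lambda^{-\ell}\bu_n^\bk+O\left(x^R\right)\Bigg).
\]
\end{lem}

\begin{proof}
Substitute $t=\varrho y/\sqrt\lambda$, so that $\varrho+it=xW(\bu_n)(1+iv)$ with $v=y/\sqrt\lambda$. By Lemma \ref{L:Mellin}, \eqref{eq:phase}, and \eqref{eq:H}, the left-hand side equals
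\[
 \frac{e^{L_f'(0)}x^{1-L_f(0)}}{2\pi\sqrt\lambda}e^{\lambda V(\bu_n)}\int_{|y|\le\delta\sqrt\lambda}E\left(\frac y{\sqrt\lambda},\bu_n;y\right)\left(1+O\left(x^R\right)\right)dy.
\]
By \eqref{eq:scale} and \eqref{eq:constants}, the fraction in front is $Cn^{-b}\sqrt{(\alpha+1)/(2\pi)}$. By \eqref{eq:Ebound}, Lemma \ref{L:Taylor}, and the choice of $J$, the integrand is
\[
 \sum_{\ell+|\bk|<J}E_{\ell,\bk}(y)y^\ell\lambda^{-\frac\ell2}\bu_n^\bk+O\left(x^R\left(1+|y|^J\right)e^{-\frac{y^2}2}\right)
\]
on the whole range of integration. The error integrates to $O(x^R)$. The terms with odd $\ell$ are odd in $y$ and integrate to $0$. In the remaining terms we extend the integral to $\R$, at a cost of $O(e^{-\delta^2\lambda/2})=O(x^R)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{sec:main}

By Lemma \ref{L:Mellin} and \eqref{eq:phase}, we have $e^{n\varrho}G_f(\varrho)\ll x^{-L_f(0)}e^{\lambda V(\bu_n)}$. Since $x^{1+\frac\alpha2-L_f(0)}\asymp n^{-b}$, Lemma~\ref{L:minor} shows that the minor arcs contribute $O(n^{-b}e^{\lambda V(\bu_n)}x^L)$ to \eqref{eq:Cauchy}. With Lemma \ref{L:major}, we obtain
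\begin{equation}\label{eq:compact}
 p_f(n)=\frac C{n^b}e^{\lambda V(\bu_n)}\Bigg(\sum_{2\ell+|\bk|<J}d_{\ell,\bk}\lambda^{-\ell}\bu_n^\bk+O\left(x^{\min\{L,R\}}\right)\Bigg).
\end{equation}

It remains to read off the powers of $n$. Write $V(\bu)=\sum_\bk V_\bk\bu^\bk$. By \eqref{eq:scale},
\begin{equation}\label{eq:monomial}
 \lambda\bu_n^\bk=c_\alpha^{1-|\bk|-\gamma_\bk}\Bigg(\prod_{\mu\in\CP'}c_\mu^{k_\mu}\Bigg)n^{\gamma_\bk}.
\end{equation}
Note that $\gamma_\bk\to-\infty$ as $|\bk|\to\infty$. Truncating the Taylor series of $V$ at a sufficiently high degree, we therefore get, with finite sums,
\[
 \lambda V(\bu_n)=\sum_{\gamma_\bk\ge0}V_\bk\lambda\bu_n^\bk+\sum_{-\frac R{\alpha+1}<\gamma_\bk<0}V_\bk\lambda\bu_n^\bk+O\left(x^R\right).
\]
After collecting equal powers, the first sum is $\sum_{j=1}^MA_jn^{\alpha_j}$ with $\alpha_j\in\CL$. Its highest power comes from $\bk=\bo$ alone, and this term is $A_1n^{\frac\alpha{\alpha+1}}$ because $V_\bo=1+\frac1\alpha$. The exponential of the second sum is, up to $O(x^R)$, equal to $1$ plus a finite linear combination of powers $n^{-\nu}$ with $\nu\in\CN\setminus\{0\}$.

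Each term with $(\ell,\bk)\ne(0,\bo)$ in \eqref{eq:compact} is a constant multiple of some $n^{-\nu}$ with $\nu\in\CS\setminus\{0\}$, and it is $O(x^R)$ unless $\nu\in\CM$. Multiplying out gives \eqref{eq:main} with $\beta_j\in\CM+\CN$.

The $A_j$ and $B_j$ have thus been expressed through finitely many $V_\bk$ and $d_{\ell,\bk}$. These are computed from the Taylor coefficients of $W$, which follow recursively from $\partial_wF(W(\bu),\bu)=0$. Finally, $L_f$ and $L_f^*$ have the same positive poles. If $\alpha$ is the only one, then all $\mu\in\CP'$ are negative. Hence $\gamma_\bk<0$ for $\bk\ne\bo$, and $M=1$. \qed

\section{Proofs of Theorems \ref{T:closed} and \ref{T:sharp}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{T:closed}]
By \eqref{eq:monomial}, we have to show that, if $\gamma_\bk\ge0$,
\begin{equation}\label{eq:Vk}
 V_\bk=\frac{(-1)^{|\bk|-1}}{(\alpha+1)\prod_\mu k_\mu!}\cdot\frac{\Gamma(\gamma_\bk+|\bk|-1)}{\Gamma(\gamma_\bk+1)}.
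\end{equation}
For $\bk=\bo$ both sides equal $1+\frac1\alpha$. Otherwise choose $\nu\in\CP'$ with $k_\nu\ge1$, and put
\[
 g(Y):=\frac1\nu Y^{\frac\nu{\alpha+1}},\qquad\psi(Y):=-\sum_{\mu\in\CP'}u_\mu Y^{\frac{\mu+1}{\alpha+1}}.
\]
For $Y=W(\tau\bu)^{-\alpha-1}$, the equation $\partial_wF=0$ becomes $Y=1+\tau\psi(Y)$. Since $\partial_wF$ vanishes at $W$, the chain rule gives
\[
 \frac{\partial V}{\partial u_\nu}(\tau\bu)=\frac{W(\tau\bu)^{-\nu}}\nu=g(Y).
\]
We apply Proposition \ref{P:Lagrange} and compare the coefficients of $\tau^{|\bk|-1}\bu^\bk/u_\nu$. For $|\bk|=1$ we get $V_\bk=\frac1\nu$, which is \eqref{eq:Vk} because $\gamma_\bk=\frac\nu{\alpha+1}$. For $|\bk|\ge2$, the Multinomial Theorem gives
\[
 k_\nu V_\bk=\frac{(-1)^{|\bk|-1}k_\nu}{(\alpha+1)\prod_\mu k_\mu!}\left[\frac{d^{|\bk|-2}}{dY^{|\bk|-2}}Y^\eta\right]_{Y=1},
\]
where
\[
 \eta=\frac\nu{\alpha+1}-1+\sum_{\mu\in\CP'}k_\mu\frac{\mu+1}{\alpha+1}-\frac{\nu+1}{\alpha+1}=\gamma_\bk+|\bk|-2.
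\]
This is again \eqref{eq:Vk}.
\end{proof}

For example, if the positive poles are $\alpha=\frac12$ and $\beta=\frac13$, then the sum in Theorem \ref{T:closed} is
\[
 3c_\alpha^{\frac23}n^{\frac13}+3c_\beta c_\alpha^{-\frac29}n^{\frac29}-\frac13c_\beta^2c_\alpha^{-\frac{10}9}n^{\frac19}+\frac19c_\beta^3c_\alpha^{-2}.
\]
This agrees with the constants found for $\mathfrak{so}(5)$ in \cite[Theorem 1.3]{BBBF}.

For Theorem \ref{T:sharp} we take differences, in the spirit of Bateman and Erd\H{o}s \cite{BE}.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $p$ be a prime with $\sum_{p\nmid m}f(m)=L$. Let $m_1,\dots,m_L$ list the $m\in\Lambda\setminus p\N$, each repeated $f(m)$ times. Put $\Delta_mg(n):=g(n)-g(n-m)$ and $\Delta:=\Delta_{m_1}\cdots\Delta_{m_L}$. The generating function of $\Delta p_f$ is $\prod_{p\mid m}(1-q^m)^{-f(m)}$, so $\Delta p_f(n)=0$ whenever $p\nmid n$.

Suppose that $p_f(n)=g(n)(1+o(x^L))$, where $g$ is the right-hand side of \eqref{eq:main} without the error term, viewed as a function of a real variable. We have $g'(n)/g(n)\sim x$, and for $r\ge1$ the $r$-th derivative of $g'/g$ is $O(xn^{-r})=o(x^{r+1})$. Hence $g(n-y)\sim g(n)$ and $g^{(L)}(n-y)\sim x^Lg(n)$, uniformly for bounded $y$. It follows that
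\[
 \Delta p_f(n)=\int_0^{m_1}\!\!\cdots\int_0^{m_L}g^{(L)}(n-y_1-\dots-y_L)\,dy_L\cdots dy_1+o\left(x^L|g(n)|\right)\sim m_1\cdots m_Lx^Lg(n).
\]
So $\Delta p_f(n)\ne0$ for all large $n$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

The results above suggest two questions.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
 \item In the situation of Theorem \ref{T:sharp} with $R>L$, can \eqref{eq:main} always be continued to the error $O(n^{-\frac R{\alpha+1}})$ by allowing coefficients that are periodic in $n$?
 \item The inequalities \eqref{eq:two} use nothing about the poles of $L_f$. Can they be used to reduce the arithmetic hypothesis of \cite{OY} to $\gcd(\Lambda)=1$ in the full generality of that paper?
\end{enumerate}

\end{document}
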